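\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}

\begin{document}

\title{A Sharp Resolvent Criterion for Metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landim, Marcondes and Seo proved that a sequence of Markov chains with a fixed finite set of wells is metastable exactly when the solutions of its resolvent equations converge on the wells to those of a reduced equation. We turn this equivalence into inequalities with universal constants, valid for every finite chain and every family of wells, and we show that the reduced equation can be dropped. Suppose that, for one value of the parameter, the oscillation of the solutions on each well and the fraction of time spent outside the wells are at most $\varepsilon$. Then the occupation times of the order process are within $O(\varepsilon^{1/3})$ of those of a Markov chain. For a prescribed reduced generator, a resolvent error $\varepsilon$ gives an error $O(\varepsilon^{1/2})$ whatever the jump rates, and an error of exact order $\varepsilon$, in a Skorohod distance, if the rates are bounded. The three exponents are optimal.
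\end{abstract}

\maketitle

\section{Introduction}

A metastable system stays for a long time in one of several wells and then moves abruptly to another. The pathwise approach \cite{CGOV} describes these transitions through large deviations, and the potential theoretic approach \cite{BH} through capacities. Beltr\'an and Landim \cite{BL1,BL2} defined metastability as the convergence of the order process, which records the current well, to a Markov chain.

Landim, Marcondes and Seo \cite[Theorem 2.3]{LMS} characterized this convergence analytically. Their condition has two parts. The solutions of the resolvent equation must become constant on each well, and the limiting constants must solve the resolvent equation of a given reduced generator. The theorem is a limit statement, in which the set of wells and the reduced generator are fixed.

In this article, we show that the second part is not needed for a Markovian description to exist, whatever the number of wells and the transition rates. We also determine how large the error of this description can be in terms of the error in the resolvent condition.

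\subsection*{Recent advancements}

The criterion of \cite{LMS} has been adapted to non-reversible diffusions by Lee and Seo \cite{LS} and to random maps by Marcondes and Vaienti \cite{MV}. Kim and Lee \cite{KL} extended it to countably many wells in locally compact spaces, where it is supplemented by two compactness conditions. These results allow more general state spaces than ours. They are qualitative, and the limiting generator is part of their hypotheses.

Error bounds for projected Markov chains are known under other assumptions. Hilder and Sharma \cite{HS} use functional inequalities. Michel and Siegle \cite{MS} and Michel \cite{M} use the defect in an intertwining relation between the two generators. These bounds concern the distribution at one time.

We now describe the results. Precise definitions are given in Section \ref{s2}.

\smallskip\noindent\textbf{The model.} Consider one finite Markov chain and any family of disjoint wells. For a generator $\ms L$ on the set of wells, let $\mf r(\ms L)$ be the largest difference, on the wells, between the solutions of the resolvent equation and of the reduced one. Let $\mf o$ be the largest oscillation of a solution on a well, plus the fraction of time spent outside the wells. Both quantities refer to a single value of the resolvent parameter, and $\mf o$ involves no reduced generator.

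\smallskip\noindent\textbf{A prescribed generator.} If the holding rates of $\ms L$ are bounded, the error in the definition of metastability, measured in a Skorohod distance, lies between two multiples of $\mf r(\ms L)$. The constants do not depend on the number of wells. This is Theorem \ref{t1}, which contains \cite[Theorem 2.3]{LMS}.

Without a bound on the rates, the resolvent does not control the Skorohod distance. It still controls the joint law of the occupation times of the wells. By Theorem \ref{t2}, the error in this sense lies between $\mf r(\ms L)$ and $C\,\mf r(\ms L)^{1/2}$ for every $\ms L$.

\smallskip\noindent\textbf{The reduced equation is not needed.} Theorem \ref{t3} states that the error of the best Markovian description lies between $\mf o/3$ and $C\,\mf o^{1/3}$. The cube root cannot be improved, even for reversible chains. In the example which shows this, a Markovian description that makes $m$ jumps has fluctuations of order $m^{-1/2}$, and it commits an error of order $\mf o$ at each jump. The sum $m^{-1/2}+m\,\mf o$ is at least $\mf o^{1/3}$.

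\smallskip\noindent\textbf{Comments.} As in \cite{LMS}, solutions of the resolvent equation serve as perturbed test functions, a device which goes back at least to Kurtz \cite{K}. That one value of the parameter suffices is familiar from the Trotter--Kato theorem. To obtain rates, we replace compactness by Lindeberg's replacement method on path space, combined in Section \ref{s5} with the regularization of Lasry and Lions \cite{LL}. The reduced generator of Theorem \ref{t3} is a projected Yosida approximation. Its key property is proved in Lemma \ref{l-yos}.

\smallskip\noindent\textbf{Directions for future research.} We keep to the finite state spaces of \cite[Section 2]{LMS}. The exponents are determined both for a bounded and for an arbitrary number of wells, but we do not know the optimal joint dependence on $\mf o$ and on this number.

\section{A Sharp Resolvent Criterion}\label{s2}

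Let $\xi(\cdot)$ be an irreducible continuous-time Markov chain on a finite set $\mc H$, with generator $L$ and stationary state $\mu$. Write $\mb E_\eta$ for the expectation when it starts from $\eta$. Let $\mc E^x$, $x\in S$, be disjoint non-empty subsets of $\mc H$, the wells, and set
\[
\kappa=|S|,\qquad \mc E=\bigcup_{x\in S}\mc E^x,\qquad \Delta=\mc H\setminus\mc E .
\]
Let $\Psi:\mc E\to S$ be equal to $x$ on $\mc E^x$. The trace $\xi^{\mc E}(\cdot)$ is the chain obtained by deleting the time spent in $\Delta$. It is a Markov chain for which the restriction of $\mu$ to $\mc E$ is stationary \cite[Section 6]{BL1}. Denote its generator by $\widehat L$ and its rates by $\widehat R$. The order process is $Y(t)=\Psi(\xi^{\mc E}(t))$.

The symbol $\ms L$ always stands for the generator of a Markov chain $Z(\cdot)$ on $S$, not necessarily irreducible. Its rates are $r(x,y)$, its largest holding rate is $q=\max_x\sum_{y\ne x}r(x,y)$, and $\bb E_x$ is the expectation when $Z(0)=x$. The supremum norm is denoted by $\|\cdot\|$ and the indicator of a set $A$ by $\chi_A$. The letters $c$, $C$ denote positive universal constants.

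\smallskip\noindent\textbf{Errors in the resolvent condition.} For $g:S\to\bb R$, let $G$ be equal to $g\circ\Psi$ on $\mc E$ and to $0$ on $\Delta$. For $\lambda>0$, let $F=F^g$ and $f=f^g$ solve
\begin{equation}\label{res}
(\lambda-L)F=\lambda G,\qquad (\lambda-\ms L)f=\lambda g .
\end{equation}
With this normalization, both solutions are bounded by $\|g\|$. Define
\begin{align*}
\mf r_\lambda(\ms L)&=\max_{\|g\|\le1}\,\max_{x\in S}\,\max_{\eta\in\mc E^x}|F^g(\eta)-f^g(x)|,\\
\mf d_\lambda&=\max_{\eta\in\mc E}\,\{1-F^{1}(\eta)\}=\max_{\eta\in\mc E}\,\mb E_\eta\int_0^\infty\lambda e^{-\lambda t}\chi_\Delta(\xi(t))\,dt,\\
\mf o_\lambda&=\mf d_\lambda+\max_{\|g\|\le1}\,\max_{x\in S}\,\max_{\eta,\zeta\in\mc E^x}|F^g(\eta)-F^g(\zeta)| .
\end{align*}

\smallskip\noindent\textbf{Errors in the Markovian description.} Fix $T>0$ and consider right-continuous paths $u,v:[0,T)\to S$ with finitely many jumps. If they visit the same sequence of states, with jump times $s_i$ and $t_i$, set
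\[
d_T(u,v)=\min\Big\{1,\ \frac1T\sum_i|s_i-t_i|\Big\}.
\]
Otherwise, set $d_T(u,v)=1$. This metric induces the Skorohod topology on paths without a jump at $T$. Let
\[
\mf c_T(\ms L)=\max_{\eta\in\mc E}\ \inf\ E\,[\,d_T(Y,Z)\,],
\]
where the infimum runs over all couplings of $Y$, with $\xi(0)=\eta$, and $Z$, with $Z(0)=\Psi(\eta)$. With the same infimum, let
\[
\mf w_\lambda(\ms L)=\max_{\eta\in\mc E}\ \inf\ \sup_{\|g\|\le1,\ 0\le t\le\infty}
E\,\Big|\int_0^t\lambda e^{-\lambda s}\{g(Y(s))-g(Z(s))\}\,ds\Big| .
\]
One coupling has to serve for all $g$ and $t$. Thus $\mf w_\lambda$ compares the joint laws of the occupation times, as does the topology of Meyer and Zheng \cite{MZ}.

\smallskip
For a sequence of chains with $S$ and $\ms L$ fixed, the conditions of \cite{LMS} read as follows. Condition $\mf R_{\ms L}$ is that $\mf r_\lambda(\ms L)\to0$ for all $\lambda$. Condition $\mf C_{\ms L}$, the convergence of the order process, is that $\mf c_T(\ms L)\to0$ for all $T$. Condition $\mf D$, that the time spent in $\Delta$ is negligible, is that $\mf d_\lambda\to0$ for one, and then every, $\lambda$. The sequence is called $\ms L$-metastable if $\mf C_{\ms L}$ and $\mf D$ hold, and \cite[Theorem 2.3]{LMS} states that this is equivalent to $\mf R_{\ms L}$.

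The first result is a quantitative form of that equivalence.

\begin{theorem}\label{t1}
For every $\ms L$ and $\lambda>0$,
\[
\tfrac14\,\mf r_\lambda(\ms L)\ \le\ \mf c_{1/\lambda}(\ms L)+\mf d_\lambda\ \le\ 17\,(1+q/\lambda)^2\,\mf r_\lambda(\ms L).
\]
Moreover, $\mf c_T(\ms L)\le16\,(1+q/\lambda)\,\{1+(\lambda+q)T\}\,\mf r_\lambda(\ms L)$ for all $T>0$.
\end{theorem}

The second one does not involve the rates.

\begin{theorem}\label{t2}
For every $\ms L$ and $\lambda>0$,
\[
\mf r_\lambda(\ms L)\ \le\ \mf w_\lambda(\ms L)+\mf d_\lambda\ \le\ C\,\mf r_\lambda(\ms L)^{1/2}.
\]
\end{theorem}

The third one removes the reduced equation. Let $\overline{\ms L}$ be the generator whose rates are the mean jump rates of \cite{BL1},
\[
\bar r(x,y)=\frac1{\mu(\mc E^x)}\sum_{\eta\in\mc E^x}\sum_{\zeta\in\mc E^y}\mu(\eta)\widehat R(\eta,\zeta),\qquad x\ne y,
\]
and let $\bar q$ be its largest holding rate.

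\begin{theorem}\label{t3}
For every $\lambda>0$,
\begin{align}
\tfrac13\,\mf o_\lambda\ &\le\ \inf_{\ms L}\,\mf w_\lambda(\ms L)+\mf d_\lambda\ \le\ C\,\mf o_\lambda^{1/3},\label{t3a}\\
\tfrac13\,\mf o_\lambda\ &\le\ \inf_{\ms L}\,\mf r_\lambda(\ms L)\ \le\ C\,\mf o_\lambda^{1/2}.\label{t3b}
\end{align}
The generator of the mean jump rates satisfies
\begin{equation}\label{t3c}
\mf r_\lambda(\overline{\ms L})\ \le\ 4\min\{\kappa,\ 1+\bar q/\lambda\}\ \mf o_\lambda .
\end{equation}
\end{theorem}

The last theorem shows that these bounds have the right order.

\begin{theorem}\label{t4}
There are chains with $\Delta=\varnothing$ and the following properties. Those in {\rm (a)}, {\rm (b)} and {\rm (d)} are reversible.
\begin{itemize}
\item[(a)] For each large $n$: $\mf o_1\le3/n$, and every $\ms L$ satisfies $\mf w_1(\ms L)\ge c\,n^{-1/3}$ and $\mf r_1(\ms L)\ge c\,n^{-1/2}$.
\item[(b)] For each large $n$: $\kappa=2$, $\mf o_1\le1/n$, and every $\ms L$ satisfies $\mf w_1(\ms L)\ge c\,n^{-1/2}$ and $\mf c_1(\ms L)\ge1/3$.
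\item[(c)] For each $q>0$: $\kappa=3$ and, for a generator $\ms L$ with largest holding rate $q$, the error $\mf r_1(\ms L)$ is positive and arbitrarily small, while $\mf c_1(\ms L)\ge c\,(1+q)^2\,\mf r_1(\ms L)$.
\item[(d)] For each large $\kappa$: $\mf o_1\le4/\kappa$ and $\mf r_1(\overline{\ms L})\ge c$.
\end{itemize}
\end{theorem}

\begin{remark}
By {\rm (a)}, the exponents $1/3$ in \eqref{t3a} and $1/2$ in \eqref{t3b} are optimal. In {\rm (b)}, $\mf r_1(\overline{\ms L})\le8/n$ by \eqref{t3c}. Hence the square root in Theorem \ref{t2} is optimal, and $\mf w$ cannot be replaced there by $\mf c$. For a fixed $\kappa$, the bound $\mf w_\lambda(\overline{\ms L})\le C(\kappa\,\mf o_\lambda)^{1/2}$ improves on \eqref{t3a}, and {\rm (b)} shows that its exponent is optimal too. By {\rm (c)} and {\rm (d)}, the factors $(1+q/\lambda)^2$ in Theorem \ref{t1} and $\kappa$ in \eqref{t3c} are needed.
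\end{remark}

\subsection{Applications}

We state two consequences for sequences of chains indexed by $N$.

\begin{corollary}\label{c1}
Let the set of wells depend on $N$ in any way. The following are equivalent.
\begin{itemize}
\item[(a)] $\mf o_\lambda\to0$ for some $\lambda>0$.
\item[(b)] There are generators $\ms L_N$ such that $\mf r_\lambda(\ms L_N)\to0$ for all $\lambda>0$.
\item[(c)] There are generators $\ms L_N$ such that $\mf w_\lambda(\ms L_N)+\mf d_\lambda\to0$ for all $\lambda>0$.
\end{itemize}
If $\bar q_N$ is bounded, they are also equivalent to
\begin{itemize}
\item[(d)] $\mf d_1\to0$ and $\mf c_T(\overline{\ms L}_N)\to0$ for all $T>0$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{c2}
Fix $S$, $\ms L$ and $\lambda>0$. A sequence of chains is $\ms L$-metastable if, and only if, $\mf o_\lambda\to0$ and $\overline{\ms L}_N\to\ms L$.
\end{corollary}

In particular, the convergence of the mean jump rates, which is condition (H0) of \cite{BL1,LMS}, is necessary for metastability.

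\begin{remark}
Estimating $\mf o_\lambda$ requires no computation of transition rates. For instance, fix $\zeta^x\in\mc E^x$ and let $\tau_x$ be its hitting time. By the strong Markov property, $|F^g(\eta)-F^g(\zeta^x)|\le2\|g\|\,\mb E_\eta[1-e^{-\lambda\tau_x}]$, so that
\[
\mf o_\lambda\ \le\ \mf d_\lambda+4\max_{x\in S}\max_{\eta\in\mc E^x}\mb E_\eta[1-e^{-\lambda\tau_x}].
\]
Therefore condition $\mf D$ and the visiting condition $\mf V$ of \cite[Section 6]{LMS}, if they hold uniformly over the wells, imply assertions {\rm (a)}--{\rm (c)} of Corollary \ref{c1}.
\end{remark}

Section \ref{s3} introduces the test functions used throughout. Theorems \ref{t1}--\ref{t4} are proved in Sections \ref{s4}--\ref{s7}, and the corollaries at the end of Section \ref{s6}.

\section{Correctors}\label{s3}

Dividing all generators by $\lambda$ reduces the theorems to the case $\lambda=1$. From now on we take $\lambda=1$ and omit this index.

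For $g:S\to\bb R$, let $\widehat F=\widehat F^g$ solve $(1-\widehat L)\widehat F=g\circ\Psi$ on $\mc E$. Define $\hat{\mf r}(\ms L)$ as $\mf r(\ms L)$, with $\widehat F$ in place of $F$. Let $\omega$ be the largest oscillation of $\widehat F^g$ on a well, over $\|g\|\le1$.

\begin{lemma}\label{l-tr}
For every $\ms L$,
\[
\mf d\le\mf r,\qquad \mf o\le3\,\mf r,\qquad \mf r\le\hat{\mf r}+\mf d,\qquad \hat{\mf r}\le2\,\mf r,\qquad \omega\le2\,\mf o .
\]
\end{lemma}

\begin{proof}
The first bound holds because $f^1=1$, and the second follows from it by the triangle inequality. Write $\xi^{\mc E}(t)=\xi(\varsigma(t))$, where the time change satisfies $\varsigma(t)\ge t$. As $G$ vanishes on $\Delta$, a change of variables gives, for $\eta\in\mc E$,
\[
F^g(\eta)=\mb E_\eta\int_0^\infty e^{-\varsigma(t)}g(Y(t))\,dt,\qquad
\widehat F^g(\eta)=\mb E_\eta\int_0^\infty e^{-t}g(Y(t))\,dt .
\]
Hence $|\widehat F^g-F^g|\le\|g\|\,(\widehat F^1-F^1)\le\|g\|\,\mf d$ on $\mc E$. The last three bounds follow.
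\end{proof}

\begin{definition}
An $(a,b)$-corrector for $\ms L$ is a linear map $J:\bb R^S\to\bb R^{\mc E}$ such that $J1=1$ and, for all $f:S\to\bb R$,
\begin{equation}\label{cor}
\|Jf-f\circ\Psi\|\le a\,\|f-\ms Lf\|,\qquad
\|\widehat LJf-(\ms Lf)\circ\Psi\|\le b\,\|f-\ms Lf\| .
\end{equation}
\end{definition}

Note that the left-hand sides of \eqref{cor} do not change if a constant is added to $f$.

\begin{lemma}\label{l-cor}
Every $\ms L$ has an $(\hat{\mf r},\hat{\mf r})$-corrector. Conversely, if $\ms L$ has an $(a,b)$-corrector, then for all $\beta>0$,
\[
\mf r_\beta(\ms L)\le(1+2\beta)(2a+b/\beta)+\max\{\beta,1/\beta\}\,\mf d .
\]
In particular, $\mf r_\beta(\ms L)\le19\max\{\beta,1/\beta\}\,\mf r_1(\ms L)$.
\end{lemma}

\begin{proof}
Let $Jf=\widehat F^g$ with $g=f-\ms Lf$. The first bound in \eqref{cor} holds with $a=\hat{\mf r}$ by definition. So does the second, because $\widehat LJf-(\ms Lf)\circ\Psi=Jf-f\circ\Psi$.

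For the converse, let $\|g\|\le1$ and $(\beta-\ms L)f=\beta g$. Then $\|f-\ms Lf\|\le1+2\beta$, and
\[
\|(\beta-\widehat L)Jf-\beta\,g\circ\Psi\|\le(1+2\beta)(\beta a+b).
\]
Since $\beta(\beta-\widehat L)^{-1}$ is a contraction, $\beta(\beta-\widehat L)^{-1}(g\circ\Psi)$ is within $(1+2\beta)(2a+b/\beta)$ of $f\circ\Psi$. By Lemma \ref{l-tr}, applied with the parameter $\beta$, it remains to check that $\mf d_\beta\le\max\{\beta,1/\beta\}\,\mf d$.

This is clear for $\beta\ge1$. For $\beta<1$, an exponential time of rate $\beta$ is the sum of a geometric number, of mean $1/\beta$, of independent exponential times of rate $1$. A step which starts in $\mc E$ ends in $\Delta$ with probability at most $\mf d$, and a union bound gives the claim. The last assertion follows from the first two and Lemma \ref{l-tr}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

\subsection{The upper bound}

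Let $\epsilon=(1+2q)\,\hat{\mf r}$. For the corrector of Lemma \ref{l-cor}, both left-hand sides of \eqref{cor} are at most $\epsilon\|f\|$. We will prove that
\begin{equation}\label{goal}
\mf c_T(\ms L)\le\epsilon\,(3+4qT+T).
\end{equation}
Both upper bounds of the theorem then follow from Lemma \ref{l-tr}. As $\mf c_T\le1$, we may assume that $\epsilon\le1/2$. We first examine a single sojourn in a well.

\begin{lemma}\label{l-one}
Fix $s<T$. Let $\phi_t:S\to[-1/2,1/2]$, $s\le t\le T$, be Lipschitz in $t$ with constant $M$. Start the trace process at time $s$ from a point of $\mc E^x$, and let $\tau$ be the minimum of $T$ and the next jump time of $Y$. Then
\[
\Big|\,\mb E\Big[\phi_\tau(Y(\tau))-\phi_s(x)-\int_s^\tau(\partial_t+\ms L)\phi_t(x)\,dt\Big]\Big|
\le\epsilon\,\big\{1+(M+\tfrac12)\,\mb E[\tau-s]\big\}.
\]
\end{lemma}

\begin{proof}
Apply Dynkin's formula to $(J\phi_t)(\xi^{\mc E}(t))$. Replacing $J\phi_t$ by $\phi_t\circ\Psi$ costs at most $\epsilon/2$ at each endpoint. As $J$ commutes with $\partial_t$, replacing $(\partial_t+\widehat L)J\phi_t$ by $((\partial_t+\ms L)\phi_t)\circ\Psi$ costs at most $\epsilon(M+1/2)$ per unit time.
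\end{proof}

Fix a starting point $\eta\in\mc E$. Let $\tau_0=0$, let $\tau_n$ be the minimum of $T$ and the $n$-th jump time of $Y$, and let $\mc N$ be the number of jumps before $T$. It has a finite mean because $\mc E$ is finite. Exactly $1+\mc N$ indices satisfy $\tau_n<T$.

On the event $\{\tau_n<T,\ Y(\tau_n)=x\}$, apply the strong Markov property and the lemma with $\phi=1/2-\chi_{\{x\}}$. Summing over $n$ gives
\[
\mb E_\eta\mc N\le qT+\epsilon\,(1+\mb E_\eta\mc N+T/2).
\]
Since $\epsilon\le1/2$,
\begin{equation}\label{jumps}
\mb E_\eta\mc N\le1+2qT+T/2 .
\end{equation}

By the Kantorovich--Rubinstein theorem, it suffices to bound $|\mb E_\eta\Phi(Y)-\bb E_{\Psi(\eta)}\Phi(Z)|$ for functions $\Phi$ which are $1$-Lipschitz for $d_T$. After subtracting a constant, $|\Phi|\le1/2$. Denote by $u\oplus_tZ$ the path equal to $u$ on $[0,t)$ and to $Z(\cdot-t)$ on $[t,T)$. Let
\[
W_n=\bb E_{Y(\tau_n)}\big[\Phi(Y\oplus_{\tau_n}Z)\big],
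\]
where the expectation acts only on $Z$. Then $W_0=\bb E_{\Psi(\eta)}\Phi(Z)$, and $W_n=\Phi(Y)$ as soon as $\tau_n=T$.

Condition on the past up to $\tau_n=s<T$. Let $x=Y(s)$, and let $u$ be the path equal to $Y$ on $[0,s]$ and to $x$ afterwards. Set
\[
\phi_t(y)=\bb E_y[\Phi(u\oplus_tZ)],\qquad s<t<T .
\]
For $t<t'$, the paths $u\oplus_tZ$ and $u\oplus_{t'}Z$ visit the same sequence of states unless $Z$ jumps in $[T-t',T-t)$. This event has probability at most $q(t'-t)$. Outside it, the two paths differ by a shift of $t'-t$ in the jumps of $Z$ and in the possible jump at time $t$. The mean number of such jumps is at most $1+qT$. Hence $\phi$ is Lipschitz in $t$ with constant $M=2q+1/T$.

Extend $\phi$ to $[s,T]$ by continuity. For $y=x$ no jump is created at time $t$, so the formula defining $\phi_t(x)$ remains valid at $t=s$ and $t=T$. Thus, almost surely, $W_n=\phi_s(x)$ and $W_{n+1}=\phi_{\tau_{n+1}}(Y(\tau_{n+1}))$. Let $q_x$ be the holding rate of $Z$ at $x$. Decomposing at the first jump of $Z$,
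\[
\phi_t(x)=e^{-q_x(T-t)}\phi_T(x)+\int_t^Te^{-q_x(t'-t)}\sum_{y\ne x}r(x,y)\,\phi_{t'}(y)\,dt' ,
\]
so that $(\partial_t+\ms L)\phi_t(x)=0$. Lemma \ref{l-one} therefore bounds the conditional mean of $W_{n+1}-W_n$. Summing over $n$,
\[
|\mb E_\eta\Phi(Y)-\bb E_{\Psi(\eta)}\Phi(Z)|\le\epsilon\,\{1+\mb E_\eta\mc N+2qT+1+T/2\}.
\]
Together with \eqref{jumps}, this proves \eqref{goal}.

\subsection{The lower bound}

Let $\|g\|\le1$, $f=f^g$, and
\[
\Phi(u)=\int_0^1e^{-t}g(u(t))\,dt+e^{-1}f(u(1-)).
\]
This function is bounded by $1$. Two paths with the same sequence of states have the same final state and differ on a set of measure at most $\sum_i|s_i-t_i|$. Hence $\Phi$ is $2$-Lipschitz for $d_1$. By the Markov property, $f(x)=\bb E_x\Phi(Z)$ and
\[
\widehat F^g(\eta)=\mb E_\eta\Phi(Y)+e^{-1}\,\mb E_\eta\big[(\widehat F^g-f\circ\Psi)(\xi^{\mc E}(1))\big].
\]
It follows that $\hat{\mf r}\le2\mf c_1+e^{-1}\hat{\mf r}$, and so $\hat{\mf r}\le4\mf c_1$. By Lemma \ref{l-tr}, $\mf r\le4\mf c_1+\mf d$. \qed

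\section{Proof of Theorem \ref{t2}}\label{s5}

The rates entered the previous proof through the bound $\|\ms Lf\|\le2q\|f\|$ and through the number of jumps. For a smooth function of the occupation times, the backward equation bounds $\ms Lf$ without any reference to $q$. We keep track of $a$ and $b$ separately, as this is needed in the next section.

\begin{proposition}\label{p-w}
If $\ms L$ has an $(a,b)$-corrector, then $\mf w(\ms L)\le C(\sqrt a+b)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}]
Taking $t=\infty$ in the definition of $\mf w$ shows that $\hat{\mf r}\le\mf w$, and the lower bound follows from Lemma \ref{l-tr}. The upper bound follows from Proposition \ref{p-w} and Lemmata \ref{l-tr} and \ref{l-cor}, since $\mf r\le2$.
\end{proof}

We turn to the proposition. As $\mf w\le2$, and as $a$ can be increased by an arbitrarily small amount, we may assume that $0<a\le1$. Let $h=\sqrt a$ and fix $\eta\in\mc E$.

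\subsection{Smooth functionals}

Choose finitely many times $t$ for which the numbers $e^{-t}$ are $h$-dense in $[0,1]$. Let $(t_i,g_i)$, $i\in I$, list all pairs formed by one of these times and a function in $\{-1,1\}^S$. For a path $u$, set
\[
A_i(u)=\int_0^{t_i}e^{-s}g_i(u(s))\,ds .
\]
Fix a probability vector $(p_i)_{i\in I}$ with positive entries, and give $\bb R^I$ the Euclidean norm $|v|^2=\sum_ip_iv_i^2$. Gradients and scalar products refer to this norm, and Hessians are measured in operator norm.

Fix a smooth non-increasing function $\vartheta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let
\[
\rho_i(s)=e^{-s}\,\vartheta\Big(\frac{s-t_i}h\Big),\qquad
\gamma_s(x)=\big(\rho_i(s)g_i(x)\big)_{i\in I},\qquad
B_t(u)=\int_0^\infty\gamma_{t+s}(u(s))\,ds .
\]
The $i$-th coordinate of $B_0(u)$ is within $h$ of $A_i(u)$. Since $\int_t^\infty|\rho_i'|\le e^{-t}$ and $\int_t^\infty|\rho_i''|\le Ce^{-t}/h$, for every path and every state,
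\begin{equation}\label{Bb}
|\gamma_t|,\ |B_t|,\ |\partial_tB_t|\ \le\ e^{-t},\qquad
|\partial_t\gamma_t|,\ |\partial_t^2B_t|\ \le\ Ce^{-t}/h .
\end{equation}

\begin{lemma}\label{l-sm}
Let $\Phi:\bb R^I\to\bb R$ be smooth, with $|\nabla\Phi|\le1$ and $|\nabla^2\Phi|\le1/h$. Then
\[
\big|\,\mb E_\eta\Phi(B_0(Y))-\bb E_{\Psi(\eta)}\Phi(B_0(Z))\,\big|\le C(h+b).
\]
\end{lemma}

\begin{proof}
Let $\phi_t(v,x)=\bb E_x\Phi(v+B_t(Z))$. By the Markov property,
\begin{equation}\label{back}
\big(\partial_t+\gamma_t(x)\cdot\nabla+\ms L\big)\phi_t(v,x)=0,
\end{equation}
where $\nabla$ acts on $v$ and $\ms L$ on $x$. Let $\psi_t(v,x)=\phi_t(v,x)-\Phi(v)$ and $\Gamma=\psi-\ms L\psi$. By \eqref{back},
\[
\Gamma_t(v,x)=\psi_t(v,x)+\partial_t\phi_t(v,x)+\gamma_t(x)\cdot\nabla\phi_t(v,x).
\]
Differentiating under the expectation and using \eqref{Bb},
\begin{gather*}
|\psi|,\ |\partial_t\phi|\le e^{-t},\qquad |\nabla\phi|\le1,\qquad |\nabla^2\phi|\le1/h,\\
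|\nabla\psi|,\ |\nabla\partial_t\phi|,\ |\partial_t^2\phi|\le Ce^{-t}/h .
\end{gather*}
Therefore
\begin{equation}\label{Gam}
|\Gamma|\le3e^{-t},\qquad |\partial_t\Gamma|+|\nabla\Gamma|\le Ce^{-t}/h .
\end{equation}

Let $U_t(v,\cdot)=J\phi_t(v,\cdot)$. Fix $x\in S$ and $\zeta\in\mc E^x$, and let $D=\partial_t+\gamma_t(x)\cdot\nabla$. Here $x$ is frozen, so that $D$ commutes with $J$ and with $\ms L$. By \eqref{back},
\[
(D+\widehat L)U_t(v,\zeta)=\{(JD\phi)(\zeta)-(D\phi)(x)\}+\{(\widehat LJ\phi)(\zeta)-(\ms L\phi)(x)\}.
\]
In both braces we may replace $\phi$ by $\psi$, because their difference is constant on $S$. Since $(1-\ms L)D\psi=D\Gamma$, the bounds \eqref{cor} and \eqref{Gam} give
\[
|(D+\widehat L)U_t(v,\zeta)|\le a\,\|D\Gamma_t(v,\cdot)\|+b\,\|\Gamma_t(v,\cdot)\|\le C(a/h+b)\,e^{-t}.
\]
In the same way, $|U_t(v,\zeta)-\phi_t(v,x)|\le3ae^{-t}$.

Apply Dynkin's formula to $U_t(V_t,\xi^{\mc E}(t))$, where $V_t=\int_0^t\gamma_s(Y(s))\,ds$. At $t=0$, this process is within $3a$ of $\bb E_{\Psi(\eta)}\Phi(B_0(Z))$. As $t\to\infty$, it converges boundedly to $\Phi(B_0(Y))$. The integral of its drift is at most $C(a/h+b)$ in absolute value. As $a=h^2\le h$, the lemma is proved.
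\end{proof}

\subsection{Proof of Proposition \ref{p-w}}

We use the following result of Lasry and Lions \cite{LL}. If $\Phi_0$ is a bounded $1$-Lipschitz function on a Hilbert space, then
\[
\Phi(v)=\sup_z\,\inf_w\Big\{\Phi_0(w)+\frac{|z-w|^2}{4h}-\frac{|v-z|^2}{2h}\Big\}
\]
is $1$-Lipschitz, has a $(1/h)$-Lipschitz gradient, and satisfies $\Phi_0-h\le\Phi\le\Phi_0$. In finite dimension, a mollification makes $\Phi$ smooth, preserves both Lipschitz constants, and changes it as little as we wish.

As $B_0$ is bounded, the conclusion of Lemma \ref{l-sm} thus holds for all $1$-Lipschitz functions, with a larger $C$. By the Kantorovich--Rubinstein theorem, $B_0(Y)$ and $B_0(Z)$ can be coupled at mean distance at most $C(h+b)$. Sampling the paths conditionally on these two vectors, we obtain a coupling of $Y$ and $Z$. Since $\sum_ip_i|v_i|\le|v|$, it satisfies
\begin{equation}\label{avg}
\sum_ip_i\,E|A_i(Y)-A_i(Z)|\le C_0(h+b),
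\end{equation}
where $C_0$ is universal.

This coupling depends on $p$. The vectors $(E|A_i(Y)-A_i(Z)|)_{i\in I}$, taken over all couplings, form a bounded convex subset of $\bb R^I$. Suppose that it did not meet the open set $\{v:\max_iv_i<2C_0(h+b)\}$. A separating hyperplane would give a probability vector $p$ for which the sum in \eqref{avg} is at least $2C_0(h+b)$ under every coupling. Approximating $p$ by vectors with positive entries contradicts \eqref{avg}.

Hence there is one coupling with $E|A_i(Y)-A_i(Z)|\le2C_0(h+b)$ for all $i$. By convexity, the bound extends to all $g$ with $\|g\|\le1$. It extends to all $t$ at the cost of $2h$. \qed

\section{Proof of Theorem \ref{t3}}\label{s6}

The lower bounds in \eqref{t3a} and \eqref{t3b} follow from Lemma \ref{l-tr} and Theorem \ref{t2}. For the upper bounds, we construct a family of reduced generators.

\subsection{A projected Yosida approximation}

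Choose a configuration $\eta_x$ in each well. For a real number $n\ge1$, let
\[
K=(n+1)(n+1-\widehat L)^{-1},\qquad Jf=K(f\circ\Psi),\qquad (Pf)(x)=(Jf)(\eta_x).
\]
The matrices $K$ and $P$ are stochastic, so that $\ms L_n=n(P-1)$ is a generator on $S$.

\begin{lemma}\label{l-yos}
If $n\omega\le1/2$, then $J$ is a $(5/n,\ 6n\omega+5/n)$-corrector for $\ms L_n$.
\end{lemma}

\begin{proof}
Let $Hf=Jf-(Pf)\circ\Psi$, and
\[
\epsilon=\max\{\|Hf\|:\|f-\ms L_nf\|\le1\}<\infty .
\]
We claim that $\epsilon\le6\omega$. Fix $f$ such that $g=f-\ms L_nf$ has norm at most $1$. Let $\widehat F=\widehat F^g$, and set
\[
f_0(x)=\widehat F(\eta_x),\qquad f_1=\frac{g+nf_0}{n+1}.
\]
The resolvent equation can be written as $(n+1)\widehat F=K(g\circ\Psi+n\widehat F)$. As $\|\widehat F-f_0\circ\Psi\|\le\omega$, this gives $\|\widehat F-Jf_1\|\le\omega$. Evaluating at the points $\eta_x$, we get $\|f_0-Pf_1\|\le\omega$. These three bounds yield $\|Hf_1\|\le3\omega$. Furthermore,
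\[
f_1-\ms L_nf_1=(n+1)f_1-nPf_1=g+n(f_0-Pf_1),
\]
so that $\|(1-\ms L_n)(f-f_1)\|\le n\omega\le1/2$. By the definition of $\epsilon$, $\|Hf\|\le3\omega+\epsilon/2$. Taking the maximum over $f$ proves the claim.

For $f$ as above, $\|f\|\le1$ and $\|\ms L_nf\|\le2$. We also have
\begin{gather*}
Jf-f\circ\Psi=Hf+n^{-1}(\ms L_nf)\circ\Psi,\\
\widehat LJf=(n+1)(Jf-f\circ\Psi)=(n+1)Hf+(1+n^{-1})(\ms L_nf)\circ\Psi .
\end{gather*}
Hence \eqref{cor} holds with $a=6\omega+2/n$ and $b=6(n+1)\omega+2/n$. It remains to note that $6\omega\le3/n$.
\end{proof}

Recall that $\omega\le2\mf o$ and $\mf d\le\mf o$. By Lemmata \ref{l-cor} and \ref{l-yos} and Proposition \ref{p-w}, whenever $n\ge1$ and $n\,\mf o\le1/4$,
\[
\mf r(\ms L_n)\le C(n^{-1}+n\,\mf o),\qquad \mf w(\ms L_n)+\mf d\le C(n^{-1/2}+n\,\mf o).
\]
If $0<\mf o\le1/64$, take $n=\mf o^{-1/2}$ in the first bound and $n=\mf o^{-2/3}$ in the second. If $\mf o=0$, let $n\to\infty$. If $\mf o>1/64$, there is nothing to prove. This establishes \eqref{t3a} and \eqref{t3b}.

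\subsection{The mean jump rates}

We test the resolvent equation against functions which are constant on the wells, in the spirit of \cite[Section 7]{LMS}. Let $m(x)=\mu(\mc E^x)$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(m)$. Set $c(x,y)=m(x)\bar r(x,y)$ for $x\ne y$. By stationarity, the flow $c(A,A^c)=\sum_{x\in A,\,y\notin A}c(x,y)$ equals $c(A^c,A)$ for every $A\subset S$.

Let $\|g\|\le1$. Denote by $\bar f(x)$ the $\mu$-average of $\widehat F^g$ on $\mc E^x$, and let $\varrho=\widehat F^g-\bar f\circ\Psi$, so that $\|\varrho\|\le\omega$. Fix $u:S\to\bb R$. Multiply the equation of $\widehat F^g$ by $U=u\circ\Psi$ and integrate with respect to $\mu$. Using stationarity,
\[
\langle u,(1-\overline{\ms L})\bar f-g\rangle=\sum_{\eta\in\mc E}\mu(\eta)U(\eta)(\widehat L\varrho)(\eta)
=\sum_{\eta,\zeta\in\mc E}\mu(\eta)\widehat R(\eta,\zeta)\,\varrho(\zeta)\,[U(\eta)-U(\zeta)].
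\]
Thus
\begin{equation}\label{test}
|\langle u,(1-\overline{\ms L})\bar f-g\rangle|\le\omega\sum_{x\ne y}c(x,y)\,|u(x)-u(y)| .
\end{equation}
Let $f=(1-\overline{\ms L})^{-1}g$. The choices $u=\chi_{\{z\}}/m(z)$, $z\in S$, give
\begin{equation}\label{qb}
\|\bar f-f\|\le\|(1-\overline{\ms L})\bar f-g\|\le2\bar q\,\omega .
\end{equation}

Next, fix $z$ and choose $u(x)=(1-\overline{\ms L})^{-1}(z,x)/m(x)$. This function is non-negative, and $\langle u,(1-\overline{\ms L})v\rangle=v(z)$ for all $v$. In particular, the left-hand side of \eqref{test} is $|\bar f(z)-f(z)|$. Let $t<t'$ be consecutive values of $u$, and let $A=\{u\ge t'\}$. Taking $v=\chi_A$,
\[
1\ge\langle u,-\overline{\ms L}\chi_A\rangle\ge t'c(A,A^c)-t\,c(A^c,A)=(t'-t)\,c(A,A^c).
\]
The sum in \eqref{test} equals the sum of $2(t'-t)\,c(A,A^c)$ over all pairs of consecutive values. There are at most $\kappa-1$ such pairs, so that $\|\bar f-f\|\le2(\kappa-1)\,\omega$.

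Consequently, $\hat{\mf r}(\overline{\ms L})\le\omega\,(1+2\min\{\kappa-1,\bar q\})$, and \eqref{t3c} follows from Lemma \ref{l-tr}. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c1}]
Assertion (a) implies (b) by \eqref{t3b} and Lemma \ref{l-cor}. Assertion (b) implies (c) by Theorem \ref{t2}, and (c) implies (a) by \eqref{t3a}. If $\bar q_N$ is bounded, (a) implies (d) by \eqref{t3c}, Lemma \ref{l-cor} and Theorem \ref{t1}. Finally, (d) implies (a) by Theorem \ref{t1} and Lemma \ref{l-tr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By Theorem \ref{t1}, the sequence is $\ms L$-metastable if, and only if, $\mf r(\ms L)\to0$. If $\mf o\to0$ and $\overline{\ms L}_N\to\ms L$, this follows from \eqref{t3c}.

Conversely, assume that $\mf r(\ms L)\to0$. Then $\mf o\to0$ and $\epsilon_N=(1+2q)\,\hat{\mf r}(\ms L)\to0$. Take $\|v\|\le1$ and $g=v-\ms Lv$, and define $\bar f$ from $g$ as above. We have $\|\bar f-v\|\le\epsilon_N$. As $\omega\le2\hat{\mf r}(\ms L)$, the second inequality in \eqref{qb} gives, by homogeneity, $\|(1-\overline{\ms L}_N)\bar f-g\|\le4\bar q_N\epsilon_N$. Hence
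\[
\|(\overline{\ms L}_N-\ms L)v\|\le(1+6\bar q_N)\,\epsilon_N .
\]
Indicators of points give $\bar q_N\le q+(1+6\bar q_N)\epsilon_N$. So $\bar q_N$ is bounded, and $\overline{\ms L}_N\to\ms L$.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{s7}

When $\Delta=\varnothing$, the errors $\mf o$, $\mf r$, $\mf w$ and $\mf c_1$ make sense for reducible chains as well. If jumps of rate $\delta$ are added to a chain, the new chain can be coupled to agree with the old one up to a time which diverges as $\delta\to0$. The four errors therefore converge, uniformly in $\ms L$. In (a) and (b), we may thus work with reducible chains and add such jumps afterwards.

\subsection{A chain which remembers one letter}

Let $\bb A=\{1,\dots,n\}$. A configuration is a triple $(i,w,k)$, formed by a level $0\le i\le n$, a word $w\in\bb A^n$ and a letter $k\in\bb A$, the memory. Its well is $y=(i,w)$. Level $n$ is absorbing. From a level $i<n$, the chain moves at rate $n$ to level $i+1$. In this move, the letter $w_{i+1}$ becomes the new memory, and it is replaced in the word by a letter chosen uniformly in $\bb A\setminus\{k\}$.

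To make the chain irreducible, add at rate $\delta$ the reverse of each move and all jumps within a level. The result is reversible for the weights $(n/[(n-1)\delta])^i$. In what follows, $\delta=0$.

Two copies of the chain which start in the same well can be coupled to jump at the same time, and to coincide afterwards with probability at least $1-1/(n-1)$. Hence $\mf o\le2/(n-1)$.

Fix any generator $\ms L$. Let $\mb e$ be an independent exponential time of mean $1$. Denote by $P(v,\cdot)$ the law of $Z(\mb e)$ when $Z(0)=v$, and by $Q(\eta,\cdot)$ the law of $Y(\mb e)$ when $\xi(0)=\eta$. By the definition of $\mf r=\mf r(\ms L)$,
\begin{equation}\label{PQ}
\sum_{y\in S}|P(\Psi(\eta),y)-Q(\eta,y)|\le\mf r\qquad\text{for all }\eta .
\end{equation}

For $u\in\bb A^n$, set $u_0=1$, $\eta_u=(0,u,u_0)$ and $v_u=(0,u)$. Let $S_0$ be the set of wells of levels $1,\dots,n-1$. Define a measure of mass at most $1$ on $\bb A^n\times S_0$ by
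\[
\bb M(u,y)=n^{-n}\,Q(\eta_u,y).
\]
With $\theta=n/(n+1)$, its total mass is $\theta-\theta^n$, which exceeds $3/5$ for large $n$. For $y=(i,w)\in S_0$,
\[
Q(\eta_u,y)=\frac{(1-\theta)\,\theta^i}{(n-1)^i}\ \chi\{\,w_j\ne u_{j-1}\text{ for }j\le i,\ \ w_j=u_j\text{ for }j>i\,\}.
\]
This expression does not involve $u_i$. Hence, under $\bb M$ and given $y=(i,w)$, the letter $u_i$ is uniformly distributed.

The original chain never writes the letter $u_i$ at position $i+1$. A Markov chain on the wells cannot avoid it, and the next lemma adds up the resulting errors.

\begin{lemma}\label{l-word}
Assume that $n$ is large, that $\mf r\le1/100$, and that $\alpha>0$ satisfies $\bb M\{(u,y):P(y,y)>\alpha\}\le1/4$. Then $\mf r\ge1/(48\,n\alpha)$.
\end{lemma}

\begin{proof}
For $y=(i,w)\in S_0$ and $k\in\bb A$, let
\[
B_{y,k}=\{(n,z):z_j=w_j\text{ for }j\le i,\ \ z_{i+1}=k\}.
\]
Fix $u$, and consider the sets $B_{y,u_i}$ for those $y=(i,w)$ with $\bb M(u,y)>0$. They have measure zero under $Q(\eta_u,\cdot)$. They are also disjoint. Indeed, if $(n,z)\in B_{y,u_i}$, then $i$ is the smallest index with $z_{i+1}=u_i$, and $w=(z_1,\dots,z_i,u_{i+1},\dots,u_n)$.

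Starting from $v$, the chain $Z$ hits $y$ before time $\mb e$ with probability $P(v,y)/P(y,y)$. By the strong Markov property, $P(v,B)\ge P(v,y)P(y,B)/P(y,y)$ for all $B\subset S$. Using \eqref{PQ} and averaging over $u$,
\begin{equation}\label{coll}
\mf r\ \ge\ n^{-n}\sum_{(u,y):\,\bb M(u,y)>0}\frac{P(v_u,y)\,P(y,B_{y,u_i})}{P(y,y)} .
\end{equation}

We discard three sets of pairs. By \eqref{PQ}, those with $P(v_u,y)<Q(\eta_u,y)/2$ have mass at most $2\mf r$.

Next, fix $y=(i,w)$ and $\eta\in\mc E^y$. For all letters $k$ but one, $Q(\eta,B_{y,k})=\theta^{n-i}/(n-1)\ge1/(3n)$. By \eqref{PQ}, at most $1+6n\mf r$ letters satisfy $P(y,B_{y,k})<1/(6n)$. As $u_i$ is uniform given $y$, the pairs with $P(y,B_{y,u_i})<1/(6n)$ have mass at most $1/n+6\mf r$.

Finally, the pairs with $P(y,y)>\alpha$ have mass at most $1/4$. For large $n$, the remaining pairs have mass at least $1/4$, and each contributes at least $\bb M(u,y)/(12\,n\alpha)$ to the right-hand side of \eqref{coll}.
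\end{proof}

The fluctuations of the occupation times provide a small value of $\alpha$. Write $\mf w=\mf w(\ms L)$.

\begin{lemma}\label{l-alpha}
If $C_1$ is a large enough universal constant and $\alpha=C_1(\mf w+n^{-1/2})^2$, then $\bb M\{(u,y):P(y,y)>\alpha\}\le1/4$.
\end{lemma}

\begin{proof}
Fix $u$, start $\xi$ from $\eta_u$, and start $Z$ from $v=v_u$. For an $S$-valued path $X$, let
\[
\Lambda_y(X)=\int_0^\infty e^{-t}\chi\{X(t)=y\}\,dt,\qquad \Sigma(X)=\Big(\sum_{y\in S_0}\Lambda_y(X)^2\Big)^{1/2}.
\]
The process $Y$ visits one well at each level, for an exponential time of mean $1/n$. Hence $E\,\Sigma(Y)\le(2/n)^{1/2}$. For independent fair signs $g(y)$, Khintchine's inequality states that the mean of $|\sum_yg(y)a_y|$ is at least $(\sum_ya_y^2/3)^{1/2}$. Apply it with $a_y=\Lambda_y(Y)-\Lambda_y(Z)$ under an arbitrary coupling. By the definition of $\mf w$ and the triangle inequality,
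\begin{equation}\label{Sig}
\bb E_v\Sigma(Z)\le\sqrt3\,\mf w+(2/n)^{1/2}.
\end{equation}

Let $\ell_y(t)$ be the time spent by $Z$ at $y$ up to time $t$. Given that $y$ is hit before $\mb e$, the variable $\ell_y(\mb e)$ is exponential with mean $P(y,y)$. Therefore
\[
\bb E_v\int_0^\infty e^{-t}\chi\{Z(t)=y,\ \ell_y(t)>\alpha\}\,dt=\bb E_v(\ell_y(\mb e)-\alpha)_+=P(v,y)\,e^{-\alpha/P(y,y)} .
\]
Let $\mc T$ be the set of times $t$ such that $Z(t)\in S_0$ and $\ell_{Z(t)}(t)>\alpha$. Summing over $y$,
\[
P\big(v,\{y\in S_0:P(y,y)>\alpha\}\big)\le e\ \bb E_v\int_{\mc T}e^{-t}\,dt .
\]
Since $e^{-t}\ell_y(t)\le\Lambda_y(Z)$, we have $\alpha\int_{\mc T}e^{-2t}dt\le\Sigma(Z)^2$. The Cauchy--Schwarz inequality on $[0,5]$ gives
\[
\int_{\mc T}e^{-t}\,dt\le e^{-5}+(5/\alpha)^{1/2}\,\Sigma(Z).
\]
By \eqref{Sig}, for large $C_1$ the set $\{y\in S_0:P(y,y)>\alpha\}$ has probability at most $1/8$ under $P(v,\cdot)$. By \eqref{PQ}, its probability under $Q(\eta_u,\cdot)$ is at most $1/8+\mf r\le1/8+\mf w$. If $\mf w\le1/8$, it remains to average over $u$. Otherwise $\alpha\ge1$, provided that $C_1\ge64$, and the set is empty.
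\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}{\rm (a)}]
Since $\mf r\le\mf w$, we may assume that $\mf r\le1/100$. For $y\in S_0$ and $\eta\in\mc E^y$, $Q(\eta,y)=1/(n+1)$, so that $P(y,y)\le\mf r+1/n$ by \eqref{PQ}. Apply Lemma \ref{l-word} with $\alpha=\mf r+1/n$, and then with the value of $\alpha$ given by Lemma \ref{l-alpha}. We obtain
\[
\mf r\,(\mf r+n^{-1})\ge c/n,\qquad \mf w\,(\mf w+n^{-1/2})^2\ge c/n .
\]
For large $n$, these bounds imply that $\mf r\ge c\,n^{-1/2}$ and $\mf w\ge c\,n^{-1/3}$.
\end{proof}

\subsection{The other examples}

\begin{proof}[Proof of Theorem \ref{t4}{\rm (b)}]
Let $S=\{-1,1\}$, $\mc H=S\times\{1,2\}$ and $\mc E^x=\{x\}\times\{1,2\}$. The chain jumps from $(x,j)$ to $(-x,j)$ at rate $n^j$. Changes of $j$ at rate $\delta$ make it irreducible and reversible; take $\delta=0$ for the computation. For $g(x)=x$, $F^g(x,j)=x/(1+2n^j)$, and hence $\mf o\le1/(2n)$.

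Let $A=\int_0^\infty e^{-t}Y(t)\,dt$. Starting from $(1,j)$, a direct computation gives
\[
E A^2=\frac1{1+2n^j},\qquad EA^4=\frac3{(1+2n^j)(3+2n^j)}\le3\,(EA^2)^2 .
\]
By H\"older's inequality, $E|A|\ge(3+6n)^{-1/2}$ for $j=1$, while $E|A|\le1/n$ for $j=2$. Both processes are compared with the same chain $Z$, so that $2\,\mf w(\ms L)\ge(3+6n)^{-1/2}-1/n$.

Likewise, the probability that $Y$ makes fewer than $n^{3/2}$ jumps before time $1$ tends to $1$ for $j=1$ and to $0$ for $j=2$. The indicator of this event is $1$-Lipschitz for $d_1$. Hence $2\,\mf c_1(\ms L)\ge1-o(1)$, uniformly in $\ms L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}{\rm (c)}]
Let $\mc H=S=\bb Z/3\bb Z$, with singletons as wells. The chain $Z$ jumps from $x$ to $x+1$ at rate $q$. The chain $\xi$ does the same, and also jumps to $x-1$ at rate $b\in(0,1]$. The probability of a backward jump before time $1$ gives $\mf c_1(\ms L)\ge1-e^{-b}\ge b/2$.

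Both generators are circulant, and their non-zero eigenvalues have real part at most $-q$. On functions of mean zero, both resolvents thus have norm at most $C/(1+q)$. The operator $L-\ms L$ annihilates constants and takes values in the functions of mean zero. From $F-f=(1-L)^{-1}(L-\ms L)f$, we get $0<\mf r(\ms L)\le Cb/(1+q)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}{\rm (d)}]
Let $\xi$ be the walk on $\bb Z/2\kappa\bb Z$ which jumps to each neighbor at rate $\kappa^2$, and let $\mc E^x=\{2x,2x+1\}$, $x\in\bb Z/\kappa\bb Z$. For $\|g\|\le1$, the second differences of $F^g$ are bounded by $2/\kappa^2$. Its first differences sum to zero, so they are bounded by $4/\kappa$. Thus $\mf o\le4/\kappa$.

The mean jump rates are $\bar r(x,x\pm1)=\kappa^2/2$. Take $g(x)=\cos(2\pi x/\kappa)$. It is an eigenfunction of $\overline{\ms L}$, and $G$ is within $\pi/\kappa$ of the eigenfunction $\cos(\pi\eta/\kappa)$ of $L$. As $\kappa\to\infty$, $F^g(0)\to1/(1+\pi^2)$ and $f^g(0)\to1/(1+2\pi^2)$. Hence $\mf r(\overline{\ms L})\ge c$ for large $\kappa$.
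\end{proof}

\end{document}
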